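# A short proof of the Bickel–Ritov–Tsybakov theorems on the Lasso and the Dantzig selector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bickel, Ritov and Tsybakov proved that, under restricted eigenvalue conditions, the Lasso and the Dantzig selector have nearly equal prediction losses and satisfy parallel oracle inequalities and $\ell_p$ error bounds. We derive all these results from the law of cosines and one short lemma, with the same probabilities and equal or better constants. The equivalence theorem and the Dantzig error bound become a single statement. A comparison with the noiseless Lasso replaces the original proof of the Dantzig oracle inequality and gives a bound valid for every regression function.

## 1. Setting and known results

We observe $y=f+w\in\mathbb R^n$, where $f$ is deterministic and $w\sim N(0,\sigma^2I_n)$. On $\mathbb R^n$ we use the inner product $\langle u,v\rangle=n^{-1}u^Tv$ and its norm $\|\cdot\|$. The matrix $X$ has nonzero columns $x_1,\dots,x_M$, with $M\ge2$, and $\phi_{\max}$ is the largest eigenvalue of $X^TX/n$. Let $f_{\max}$ and $f_{\min}$ be the largest and smallest of the $\|x_j\|$, and put
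$$
r=A\sigma\sqrt{\frac{\log M}{n}},\qquad R=rf_{\max},\qquad \rho=\frac{f_{\max}}{f_{\min}},\qquad L(\beta)=\|f-X\beta\|^2 .
$$
We write $|\beta|_p$ for the $\ell_p$ norm, $|\beta|_0$ for the size of the support, and $\beta_J$ for the restriction to an index set $J$.

Call $\beta$ *feasible* if $|\langle x_j,y-X\beta\rangle|\le r\|x_j\|$ for all $j$. The *Dantzig selector* $\hat\beta_D$ [CT] is any feasible vector of least $\ell_1$ norm. The *Lasso* $\hat\beta_L$ is any minimizer of
$$\|y-X\beta\|^2+2r\sum_j\|x_j\|\,|\beta_j|.$$

Fix an integer $1\le s\le M$. The restricted eigenvalue $\kappa(s,c)$ is the largest $\kappa$ such that
$$
\kappa|\delta_J|_2\le\|X\delta\|\quad\text{whenever } |J|\le s\text{ and }|\delta_{J^c}|_1\le c|\delta_J|_1. \tag{RE}
$$
It is nonincreasing in $s$ and $c$. For $s\le m\le M-s$, the constant $\kappa(s,m,c)\le\kappa(s,c)$ is defined in the same way with $|\delta_U|_2$ in place of $|\delta_J|_2$. Here $U$ consists of $J$ and the indices of the $m$ largest $|\delta_j|$ outside $J$. Every statement below assumes that the restricted eigenvalue appearing in it is positive.

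The *linear case* means that all $\|x_j\|=1$ and $f=X\beta^*$ with $|\beta^*|_0\le s$.

### The results to be proved

The main result of [BRT] is spread over the following statements, and we prove all of them. Theorems 7.1 and 7.3 hold for $A>\sqrt2$ with probability at least $1-M^{1-A^2/2}$. The others hold for $A>2\sqrt2$ with probability at least $1-M^{1-A^2/8}$.

**Theorem 5.1 (equivalence).** If $|\hat\beta_L|_0\le s$, then
$$|L(\hat\beta_D)-L(\hat\beta_L)|\le 16R^2|\hat\beta_L|_0/\kappa^2(s,1).$$

**Theorem 5.2.** If all $\|x_j\|=1$ and $|\hat\beta_D|_0\le s$, then
$$L(\hat\beta_L)\le10L(\hat\beta_D)+81r^2|\hat\beta_D|_0/\kappa^2(s,5).$$

**Theorem 6.1 (Lasso oracle inequality).** For $\varepsilon>0$ and $\kappa_\varepsilon=\kappa(s,(3+4/\varepsilon)\rho)$,
$$
L(\hat\beta_L)\le(1+\varepsilon)\inf_{|\beta|_0\le s}\big\{L(\beta)+C(\varepsilon)R^2|\beta|_0/\kappa_\varepsilon^2\big\}.
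$$
Corollary 6.2 is the variant in which (RE) is required only for $J=\operatorname{supp}\beta$.

**Proposition 6.3 (Dantzig oracle inequality).** Assume *weak sparsity*: some $\bar\beta$ with $|\bar\beta|_0\le s$ satisfies $L(\bar\beta)\le C_0R^2|\bar\beta|_0/\kappa_\varepsilon^2$, where $C_0\ge0$. Put
$$C_1=4[(1+\varepsilon)C_0+C(\varepsilon)]\rho^2\phi_{\max}/\kappa_\varepsilon^2,\qquad s'=s\max(C_1,1),$$
and suppose $s'\le M$. Then
$$
L(\hat\beta_D)\le(1+\varepsilon)\inf_{|\beta|_0=s}L(\beta)+\frac{(16C_1+C(\varepsilon))R^2s}{\kappa^2(s',(3+4/\varepsilon)\rho)} .
$$

**Theorem 7.1 (Dantzig selector, linear case).** For $\delta=\hat\beta_D-\beta^*$ and $1<p\le2$,
$$
\|X\delta\|^2\le\frac{16r^2s}{\kappa^2(s,1)},\qquad |\delta|_1\le\frac{8rs}{\kappa^2(s,1)},
$$
$$
|\delta|_p^p\le2^{p+2}\big(1+\sqrt{s/m}\big)^{2(p-1)}s\Big(\frac{r}{\kappa^2(s,m,1)}\Big)^p .
$$

**Theorem 7.2 (Lasso, linear case).** For $\delta=\hat\beta_L-\beta^*$ and $1<p\le2$,
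$$
\|X\delta\|^2\le\frac{16r^2s}{\kappa^2(s,3)},\qquad |\delta|_1\le\frac{16rs}{\kappa^2(s,3)},\qquad |\hat\beta_L|_0\le\frac{64\phi_{\max}s}{\kappa^2(s,3)},
$$
$$
|\delta|_p^p\le16\big(1+3\sqrt{s/m}\big)^{2(p-1)}s\Big(\frac{r}{\kappa^2(s,m,3)}\Big)^p .
$$

**Theorem 7.3.** The bounds of Theorem 7.1 hold for $\delta=\hat\beta_D-\beta$, uniformly over feasible $\beta$ with $|\beta|_0\le s$.

### Later work

Koltchinskii, Lounici and Tsybakov [KLT] obtained the Lasso oracle inequality with leading constant 1, using the optimality conditions and the law of cosines. Sun and Zhang [SZ] and Dalalyan, Hebiri and Lederer [DHL] refined it. The shortest proof I know is this argument as presented by van de Geer [vdG, Theorem 1.3.1].

In the linear case, Ye and Zhang [YZ] sharpened the $\ell_p$ bounds for both estimators. For the Lasso they exploit the signs in the optimality conditions. Zhou [Z] observed that the cone condition in (RE) passes to the $s$ largest coordinates, and that the two restricted eigenvalue conditions are equivalent up to constants.

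For the Dantzig selector with general $f$, Koltchinskii [K] proves oracle inequalities over a restricted set of oracles. Bertin, Le Pennec and Rivoirard [BLR], in density estimation, allow any oracle $\beta$, but their bound contains the random quantity $(|\hat\beta_D|_1-|\beta|_1)_+$. They also extend the equivalence theorem to that setting.

## 2. The theorem and what is new

For $\eta>0$, let $E_\eta$ be the event that $|\langle x_j,w\rangle|\le\eta r\|x_j\|$ for all $j$. The variable $\langle x_j,w\rangle$ is $N(0,\sigma^2\|x_j\|^2/n)$, and $\mathbb P(|N(0,1)|>t)\le e^{-t^2/2}$. The union bound therefore gives
$$
\mathbb P(E_\eta)\ge1-M^{1-\eta^2A^2/2}.
$$
For $\eta=1$ and $\eta=1/2$ these are the two probabilities in [BRT]. The rest of the proof is deterministic.

**Theorem.** *The following hold simultaneously for all $\beta$ with $|\beta|_0\le s$ and all $1\le p\le2$.*

**(A)** *On $E_{1/2}$,*
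$$
L(\hat\beta_L)\le L(\beta)+\frac94\,\frac{R^2|\beta|_0}{\kappa^2(s,3\rho)}.
$$
*In the linear case, on the same event,*
$$
|\hat\beta_L-\beta^*|_p^p\le4s\Big(\frac{3r}{2\kappa^2(s,3)}\Big)^p,\qquad |\hat\beta_L|_0\le\frac{9\phi_{\max}s}{\kappa^2(s,3)}.
$$

**(B)** *On $E_\eta$, if $\beta$ is feasible,*
$$
|L(\hat\beta_D)-L(\beta)|\le4(1+\eta)^2\,\frac{R^2|\beta|_0}{\kappa^2(s,1)}.
$$
*In the linear case, on $E_1$,*
$$|\hat\beta_D-\beta^*|_p^p\le2s\Big(\frac{4r}{\kappa^2(s,1)}\Big)^p.$$

**(C)** *On $E_{1/2}$, whether or not $\beta$ is feasible,*
$$
L(\hat\beta_D)\le(1+6\rho)L(\beta)+\frac{81}4\,\frac{R^2|\beta|_0}{\kappa^2(s,3)}.
$$

The table compares each part of the proof with the simplest earlier argument I know.

| Result | Earlier argument | Argument here |
|---|---|---|
| Theorem 5.1 and the prediction bounds of 7.1 and 7.3 | Two one-sided estimates for 5.1 and another argument for 7.1 and 7.3 [BRT] | One inequality, (B), obtained by expanding at the worse of two feasible vectors |
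| Theorems 5.2 and 6.1, and the prediction and support bounds of 7.2 | A variational inequality, a dual-norm bound and the $\ell_1$ triangle inequality [vdG], then a separate coordinatewise argument for the support [BRT] | One coordinatewise inequality, summed for the loss and squared for the support |
| $\ell_p$ bounds | An $\ell_1$ bound, a tail estimate for $\ell_2$, then interpolation [BRT, Z] | One comparison covering all $p$ at once |
| Proposition 6.3 | Theorem 6.1, the support bound, Theorem 5.1 at enlarged sparsity, then Theorem 6.1 again [BRT] | One comparison with the noiseless Lasso, using none of those results |

Part (C) and its proof are new as far as I know. It needs no weak sparsity, no $\phi_{\max}$, and no restricted eigenvalue beyond order $s$.

The oracle inequality in (A) is known [KLT, SZ, vdG], and the saving in its proof is modest. I take the use of the law of cosines from those works and the sign observation from [BRT, YZ]. The $\ell_p$ step combines Zhou's observation with an inequality of Cai and Zhang [CZ, Lemma 5.3]. All of these are proved below.

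One step of the old argument remains. When $m$ is large, matching the exact $\ell_p$ constant of Theorem 7.1 requires gaining a factor of at most 2 over (B). Section 4 does this by interpolation.

## 3. Proof of the theorem

**Lemma.** *Let $|J|\le s$, $\kappa=\kappa(s,c)$, $\lambda>0$ and $\Delta\in\mathbb R$. Suppose that*
$$
|\delta_{J^c}|_1\le c|\delta_J|_1\qquad\text{and}\qquad \Delta+\|X\delta\|^2\le2\lambda|\delta_J|_1 .
$$
*Then $\Delta\le\lambda^2|J|/\kappa^2$. If $\Delta=\|X\delta\|^2$, then also $|\delta|_p^p\le(1+c)\,s\,(\lambda/\kappa^2)^p$ for $1\le p\le2$.*

*Proof.* By Cauchy–Schwarz, (RE) and $2uv-v^2\le u^2$,
$$
\Delta\le\frac{2\lambda\sqrt{|J|}}{\kappa}\|X\delta\|-\|X\delta\|^2\le\frac{\lambda^2|J|}{\kappa^2}.
$$
For the second claim, let $T$ index the $s$ largest $|\delta_j|$, and let $t$ be the smallest of these values. Since $|\delta_T|_1\ge|\delta_J|_1$, we also have $|\delta_{T^c}|_1\le c|\delta_T|_1$. Hence
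$$
|\delta_{T^c}|_p^p\le t^{p-1}|\delta_{T^c}|_1\le c\,t^{p-1}|\delta_T|_1\le c|\delta_T|_p^p,
$$
with the convention $t^0=1$. By the power mean inequality, $|\delta|_p^p\le(1+c)s\,(|\delta_T|_2/\sqrt s)^p$. Finally, (RE) for $T$ and the first claim give $|\delta_T|_2\le\|X\delta\|/\kappa\le\lambda\sqrt s/\kappa^2$. ∎

**Elementary facts.** Put $g_j(a)=\langle x_j,f-Xa\rangle$. For any $a,\beta$ and $\delta=a-\beta$, expanding $L(\beta)=\|(f-Xa)+X\delta\|^2$ gives the law of cosines:
$$
L(a)-L(\beta)+\|X\delta\|^2=-2\sum_j\delta_j\,g_j(a). \tag{1}
$$
With $J=\operatorname{supp}\beta$, the triangle inequality gives
$$
|\delta_{J^c}|_1-|\delta_J|_1\le|a|_1-|\beta|_1. \tag{2}
$$
Since $f=y-w$, on $E_\eta$ every feasible $a$ satisfies
$$
|g_j(a)|\le(1+\eta)R\quad\text{for all }j. \tag{3}
$$
Lastly, if $b$ minimizes $\|u-Xb\|^2+2\sum_jt_j|b_j|$ with all $t_j>0$, then taking one-sided derivatives in $b_j$ gives
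$$
|\langle x_j,u-Xb\rangle|\le t_j,\qquad\text{and}\quad\langle x_j,u-Xb\rangle=t_j\operatorname{sign}b_j\ \text{ if }b_j\neq0. \tag{4}
$$
Such minimizers exist by coercivity. In particular, the Lasso is feasible.

Throughout the three proofs, $J=\operatorname{supp}\beta$.

**Proof of (A).** Write $a=\hat\beta_L$, $\delta=a-\beta$ and $\Delta=L(a)-L(\beta)$. We may assume $\Delta\ge0$. Subtracting the noise from (4) gives
$$
g_j(a)\operatorname{sign}a_j\ge rf_{\min}/2\quad\text{whenever }a_j\ne0. \tag{5}
$$
In (1), use (3) for $j\in J$, and use (5) for $j\notin J$, where $\delta_j=a_j$. This yields
$$
0\le\Delta+\|X\delta\|^2\le3R|\delta_J|_1-rf_{\min}|\delta_{J^c}|_1 .
$$
The lemma applies with $c=3\rho$ and $\lambda=3R/2$, and gives the oracle inequality.

In the linear case take $\beta=\beta^*$. Then $\Delta=\|X\delta\|^2$, so the lemma also gives the $\ell_p$ bound. Squaring (5) and summing gives the support bound:
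$$
\frac{r^2}4|a|_0\le\sum_jg_j(a)^2\le\phi_{\max}L(a)\le\frac{9\phi_{\max}r^2s}{4\kappa^2(s,3)}.\qquad∎
$$

**Proof of (B).** Write $\delta=\hat\beta_D-\beta$ and $\Delta=|L(\hat\beta_D)-L(\beta)|$. As $\beta$ is feasible, $|\hat\beta_D|_1\le|\beta|_1$, so (2) gives $|\delta_{J^c}|_1\le|\delta_J|_1$. Apply (1) to these two feasible vectors, with the one of larger loss in the role of $a$. By (3),
$$
\Delta+\|X\delta\|^2\le2(1+\eta)R|\delta|_1\le4(1+\eta)R|\delta_J|_1 .
$$
The lemma applies with $c=1$ and $\lambda=2(1+\eta)R$. In the linear case, $\beta^*$ is feasible on $E_1$. Taking $\beta=\beta^*$ makes $\Delta=\|X\delta\|^2$, which gives the $\ell_p$ bound. ∎

**Proof of (C).** Let $b$ minimize the noiseless criterion $L(b)+rf_{\min}|b|_1$. By (4), $|g_j(b)|\le rf_{\min}/2$, so $b$ is feasible on $E_{1/2}$. The minimality of $\hat\beta_D$, followed by that of $b$, gives
$$
|\hat\beta_D|_1\le|b|_1\le|\beta|_1+\frac{L(\beta)}{rf_{\min}}.
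$$
Put $\delta=\hat\beta_D-\beta$. By (2),
$$
|\delta|_1\le3|\delta_J|_1-|\delta_{J^c}|_1+\frac{2L(\beta)}{rf_{\min}}.
$$
By (1) and (3), $L(\hat\beta_D)-L(\beta)+\|X\delta\|^2\le3R|\delta|_1$. So $\Delta=L(\hat\beta_D)-(1+6\rho)L(\beta)$ satisfies
$$
\Delta+\|X\delta\|^2\le9R|\delta_J|_1-3R|\delta_{J^c}|_1 .
$$
We may assume $\Delta\ge0$. The lemma then applies with $c=3$ and $\lambda=9R/2$. ∎

## 4. Recovering the original statements

**Theorem 5.1.** Apply (B) with $\eta=1/2$ and $\beta=\hat\beta_L$. The constant is 9 in place of 16.

**Theorem 5.2.** Apply (A) with $\beta=\hat\beta_D$, and use $\kappa(s,3)\ge\kappa(s,5)$. The constants are 1 and $9/4$ in place of 10 and 81.

**Theorem 6.1 and Corollary 6.2.** Since $\kappa(s,3\rho)\ge\kappa_\varepsilon$, part (A) gives the theorem with any $C(\varepsilon)\ge9/4$. The proof in [BRT] gives a value above 4. The corollary follows because the first claim of the lemma uses (RE) only for the set $J$.

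**Proposition 6.3.** Part (C) with $\beta=\bar\beta$ gives
$$
L(\hat\beta_D)\le\big[(1+6\rho)C_0+81/4\big]R^2s/\kappa_\varepsilon^2 .
$$
Testing (RE) on a coordinate vector shows that $\kappa_\varepsilon^2\le\phi_{\max}$. Hence $16C_1\ge64\rho^2(C_0+9/4)$, which exceeds the bracket. Also $\kappa_\varepsilon\ge\kappa(s',(3+4/\varepsilon)\rho)$. The proposition follows.

**Theorem 7.2.** Apply (A) with $\beta=\beta^*$. The prediction, $\ell_1$ and support constants are $9/4$, 6 and 9, in place of 16, 16 and 64. The $\ell_p$ bound follows from $4(3/2)^p\le9$ and $\kappa(s,3)\ge\kappa(s,m,3)$.

**Theorem 7.1.** Part (B) with $\eta=1$ and $\beta=\beta^*$ gives exactly the stated prediction and $\ell_1$ bounds. Its $\ell_p$ bound has constant $2^{2p+1}$. This implies the stated one whenever $(1+\sqrt{s/m})^2\ge2$, in particular for $m\le5s$.

For arbitrary $m$ we argue as in [BRT]. Put $\tau=4r/\kappa^2(s,m,1)$, and let $U$ be as in Section 1. The prediction bound gives $|\delta_U|_2\le\sqrt s\,\tau$, so $|\delta_{J^c}|_1\le|\delta_J|_1\le s\tau$. Each coordinate outside $U$ is then at most $s\tau/m$ in absolute value, so $|\delta|_2^2\le(1+s/m)s\tau^2$. Hölder's inequality gives
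$$
|\delta|_p^p\le|\delta|_1^{2-p}|\delta|_2^{2p-2}\le2^{2-p}(1+s/m)^{p-1}s\tau^p .
$$
This implies the stated bound, because $2^{2-p}4^p=2^{p+2}$ and $1+s/m\le(1+\sqrt{s/m})^2$.

**Theorem 7.3.** Given a feasible $\beta$ with $|\beta|_0\le s$, write $y=X\beta+w'$. This does not change $\hat\beta_D$, and feasibility says exactly that $w'$ satisfies the inequalities defining $E_1$. The deterministic argument for Theorem 7.1 therefore applies with $\beta$ in place of $\beta^*$.

This completes the proof of all the statements listed in Section 1.

## 5. A remark on the leading constant in (C)

The leading constant in (C) cannot be made arbitrarily close to 1. The following example shows this and is not needed above.

Take $r=1$ and $w=0$. In orthonormal coordinates on $\mathbb R^3$, let
$$
x_1=(1,0,0),\quad x_2=(0,1,0),\quad x_3=\tfrac13(2,2,1),\quad f=\tfrac53(1,1,-4).
$$
Adding the constraints $\langle x_j,f-X\beta\rangle\le1$ for $j=1,2$ gives $\frac34(\beta_1+\beta_2)+\beta_3\ge1$. The vector $(0,0,1)$ is feasible, with residual $(1,1,-7)$, so it is the unique Dantzig selector. Thus $L(\hat\beta_D)=51$, whereas $L(0)=50$.

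Now take $N$ mutually orthogonal copies of this example. Then $L(\hat\beta_D)=51N$ and $L(0)=50N$. Every $\kappa^2(s,c)$ is at least the smallest Gram eigenvalue, $1-2\sqrt2/3$. Letting $N\to\infty$ with $s$ fixed rules out any version of (C) with leading constant below $51/50$ and remainder $O(r^2s/\kappa^2)$.

## References

- [BLR] K. Bertin, E. Le Pennec, V. Rivoirard. Adaptive Dantzig density estimation. arXiv:0905.0884.
- [BRT] P. J. Bickel, Y. Ritov, A. B. Tsybakov. Simultaneous analysis of Lasso and Dantzig selector. *Ann. Statist.* 37 (2009), 1705–1732. arXiv:0801.1095.
- [CT] E. Candès, T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* 35 (2007), 2313–2351.
- [CZ] T. T. Cai, A. Zhang. Sharp RIP bound for sparse signal and low-rank matrix recovery. *Appl. Comput. Harmon. Anal.* 35 (2013), 74–93.
- [DHL] A. S. Dalalyan, M. Hebiri, J. Lederer. On the prediction performance of the Lasso. *Bernoulli* 23 (2017), 552–581.
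- [K] V. Koltchinskii. The Dantzig selector and sparsity oracle inequalities. *Bernoulli* 15 (2009), 799–828.
- [KLT] V. Koltchinskii, K. Lounici, A. B. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.* 39 (2011), 2302–2329.
- [SZ] T. Sun, C.-H. Zhang. Scaled sparse linear regression. *Biometrika* 99 (2012), 879–898.
- [vdG] S. van de Geer. *Statistical Theory for High-Dimensional Models.* Lecture notes, arXiv:1409.8557.
- [YZ] F. Ye, C.-H. Zhang. Rate minimaxity of the Lasso and Dantzig selector for the $\ell_q$ loss in $\ell_r$ balls. *J. Mach. Learn. Res.* 11 (2010), 3519–3540.
- [Z] S. Zhou. Restricted eigenvalue conditions on subgaussian random matrices. arXiv:0912.4045.
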